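\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[framemethod=tikz]{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vh}{\vc{h}}
\newcommand{\vk}{\vc{k}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vd}{\vc{d}}
\newcommand{\vb}{\vc{b}}
\newcommand{\vf}{\vc{f}}
\newcommand{\vB}{\vc{B}}
\newcommand{\vF}{\vc{F}}
\newcommand{\vI}{\vc{I}}
\newcommand{\vJ}{\vc{J}}
\newcommand{\vN}{\vc{N}}
\newcommand{\vS}{\vc{S}}
\newcommand{\vT}{\vc{T}}
\newcommand{\vY}{\vc{Y}}
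\newcommand{\er}{\vc{e}_r}
\newcommand{\et}{\vc{e}_\theta}
\newcommand{\vSi}{\boldsymbol{\Sigma}}
\newcommand{\vPi}{\boldsymbol{\Pi}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}

\mdfdefinestyle{Fr}{linecolor=black,outerlinewidth=1pt,roundcorner=5pt,
innertopmargin=\baselineskip,innerbottommargin=\baselineskip}

\title{Unbounded energy for incompressible viscous flows\\ with non-zero boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Navier--Stokes system between two coaxial porous cylinders, with the fluid injected through the outer wall and removed through the inner one at a constant rate. If the radial Reynolds number exceeds $2$ and the gap is wide, we show that this open system is not dissipative under small forcing. There are smooth solutions whose energy grows exponentially, although the boundary data are steady and the volume force is arbitrarily small and decays exponentially. Thus Hopf's time-independent energy bound fails without the condition of zero flux through each boundary component. We also construct time-periodic solutions of arbitrarily large energy with forces tending to zero. Consequently, no background flow, and no auxiliary functional with polynomially bounded derivative, can bound the mean dissipation of the unforced problem.
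\end{abstract}

\tableofcontents

\section{Introduction}

In Taylor--Couette flow with suction, a viscous incompressible fluid crosses the gap between two coaxial porous cylinders from the outside to the inside. Its velocity $\vu=\vu(t,x)$ is governed by the Navier--Stokes system:

\begin{mdframed}[style=Fr]
\begin{equation}\label{NS}
\partial_t\vu+\Div(\vu\otimes\vu)+\nabla p=\nu\Delta\vu+\vf,\qquad \Div\vu=0 .
\end{equation}
\end{mdframed}

\noindent Here $p$ is the pressure, $\vf$ the volume force, and $\nu$ the viscosity. We choose units in which the inner radius is $1$ and the flux per unit height is $2\pi$, so that $1/\nu$ is the radial Reynolds number. All fields, the pressure included, are periodic along the axis. In cylindrical coordinates the fluid domain is
\[
\Omega=\big\{1<r<R,\ \ \theta\in\mathbb{R}/2\pi\mathbb{Z},\ \ z\in\mathbb{R}/\tfrac{2\pi}{k}\mathbb{Z}\big\},\qquad k>0 .
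\]
Each cylinder may be at rest, or may rotate and slide at a constant speed:

\begin{mdframed}[style=Fr]
\begin{equation}\label{BC}
u_r=-\frac1r\ \mbox{ on }\partial\Omega,\qquad (u_\theta,u_z)|_{r=1}=\vc{a}_1,\qquad (u_\theta,u_z)|_{r=R}=\vc{a}_2,\qquad \vc{a}_1,\vc{a}_2\in\mathbb{R}^2 .
\end{equation}
\end{mdframed}

By the classical argument of Hopf \cite{Hopf}, a viscous fluid with steady boundary data and a bounded force has a bounded absorbing set in the energy norm, provided that the flux through \emph{each} component of the boundary vanishes. Incompressibility requires only that the \emph{total} flux vanish, as it does in \eqref{BC}. Whether the energy remains bounded under this weaker condition is the evolutionary form of Leray's flux problem \cite{Leray}. What is known may be summarized as follows.

\begin{itemize}
\item Global weak solutions with non-zero boundary values exist, see Farwig, Kozono and Sohr \cite{FKS}. Time-independent bounds, however, rely on the Leray--Hopf extension of the boundary data. Takeshita \cite{Tak}, Heywood \cite{Hey}, and Farwig, Kozono and Yanagisawa \cite{FKY} showed that this extension need not exist when the fluxes do not vanish.

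\item For \emph{steady} flows, Korobkov, Pileckas and Russo \cite{KPR} obtained the {\it a priori} bound for arbitrary fluxes in plane and axially symmetric domains by a different argument; see Zhang \cite{Zhang} for Lipschitz domains. Thus an estimate may hold even where the extension fails. The flux problem for steady and forced periodic motions is among the open problems collected by Yudovich \cite{Yud}.

\item For the geometry \eqref{BC}, Gallet, Doering and Spiegel \cite{GDS} pointed out that bounds on the mean dissipation remain unknown. Kumar \cite{Kum} showed that, beyond a certain Reynolds number, no background flow satisfies the required spectral constraint.
\end{itemize}

The negative results above concern methods of proof. To our knowledge, no solution violating the energy bound itself has been found. We prove the following for $\nu<\frac12$ and all large $R$.

\begin{itemize}
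\item {\bf Absence of a bounded absorbing set.} There are smooth solutions of \eqref{NS}, \eqref{BC} whose energy grows exponentially, while the force is arbitrarily small and decays exponentially, together with any prescribed number of derivatives.

\item {\bf Absence of an {\it a priori} bound for periodic motions.} For any given period there are periodic solutions of arbitrarily large energy whose forces tend to zero in $C^\infty$.
\end{itemize}

Our forces are small but not zero, and we do not claim that unbounded solutions exist for $\vf=0$. For the unforced system we show instead that no auxiliary functional with polynomially bounded derivative can bound the dissipation. The construction is three-dimensional and uses the cylindrical geometry. It does not disprove the existence of steady or periodic solutions.

The solutions are close to a large multiple of a fixed swirling profile, which draws energy from the inflow. Viscosity would destroy this profile, so it has to be maintained by the Reynolds stress of smaller oscillations. We use two kinds.

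The first are short pulses, amplified from negligible seeds by the centrifugal instability of Leibovich and Stewartson \cite{LS} and then removed by viscosity. The use of such pulses to realize a stress, and the cone of stresses so obtained, are due to OpenAI \cite{OAI}, in the construction of blow-up with a smooth force; see Lei and Ren \cite{LR}. We prove the version that we need. These pulses transport angular momentum outwards wherever its modulus decreases outwards, and so they cannot make up for its loss through the walls.

The main new ingredient is the second kind of oscillation: a helical wave, compactly supported in $r$, which carries angular momentum across a stable layer between two counter-rotating zones. It is built from continuous-spectrum modes of the type studied by Case \cite{Case}, attached to four critical layers. By the Orr mechanism \cite{Orr} it is very weak long before and long after its peak, so the pulses can both create and remove it.

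Section \ref{P} collects the hypotheses and the basic equations, and Section \ref{M} contains the main results. The profile, the pulses and the wave are constructed in Sections \ref{MP}, \ref{PU} and \ref{W}. In Section \ref{L} we combine them and discuss the consequences for the long-time behavior.

\section{Principal hypotheses, columnar flows}\label{P}

Throughout the paper $0<\nu<\frac12$ and $k>0$. Vector fields are identified with their cylindrical components, and $\vu_\parallel=(u_\theta,u_z)$ is the tangential part. A \emph{profile} is a tangential field depending only on $r$.

\subsection{Columnar flows}

For a profile $\vv=(V,W)$ we write
\[
\omega=\frac Vr,\qquad \Gamma=rV,\qquad \vS=\vS[\vv]=(r\omega',W'),\qquad \vSi=\vS+2\omega\et=\Big(\frac{\Gamma'}r,W'\Big).
\]
Set
\[
\cD\vN=\Big(\frac1{r^2}\partial_r(r^2N_\theta),\ \frac1r\partial_r(rN_z)\Big),\qquad
\cL\vB=\cD\Big(\nu\vS[\vB]+\frac{\vB}r\Big).
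\]
The \emph{columnar flow} $-\er/r+\vB(t,r)$ solves \eqref{NS} with $\vf=0$ if $\partial_t\vB=\cL\vB$; the radial equation determines the pressure.

In the variables $(\Gamma,W)$, the operator $\cL$ acts as $\nu\Gamma''+(1-\nu)\Gamma'/r$ and $\nu W''+(1+\nu)W'/r$. With homogeneous Dirichlet conditions, these are negative definite Sturm--Liouville operators in weighted $L^2$ spaces. Applying powers of $\cL$, we find $\gamma_0>0$ such that
\begin{equation}\label{semi}
\|e^{t\cL}\vc g\|_{C^j}\le C_je^{-\gamma_0t}\|\vc g\|_{C^{j+2}}\qquad\mbox{for }\vc g\in C_c^\infty(1,R).
\end{equation}
Let $\vB_\infty$ be the solution of $\cL\vB_\infty=0$ with boundary values $\vc a_1,\vc a_2$. Then $\vu_\infty=-\er/r+\vB_\infty$ is the steady laminar flow.

\subsection{The stress cone}

We call the shear $\vS$ \emph{unstable} if
\begin{equation}\label{unst}
0<-2\omega S_\theta<|\vS|^2 .
\end{equation}
In that case we set
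\begin{equation}\label{cone}
\mathcal C(\omega,\vS)=\big\{\vN\in\mathbb R^2\ \big|\ \vN\cdot\vS>0,\ \ (\vN\cdot\vS^\perp)^2<-2\omega S_\theta|\vN|^2\big\}.
\end{equation}
Otherwise $\mathcal C(\omega,\vS)=\emptyset$. Up to the sign convention, this is the cone of \cite{OAI,LR}. An unstable $\vS$ belongs to its own cone.

\subsection{Helical perturbations}\label{hel}

Given a profile $\vv$, put
\[
\vk=\Big(\frac1r,k\Big),\quad \vc l=(kr,-1),\quad \vr=\frac1{r|\vk|^2},\quad U=\vk\cdot\vv,\quad \kappa=\vr\,\vk\cdot\vSi,\quad \Lambda=\vc l\cdot\vSi .
\]
Then
\begin{equation}\label{Up}
U'=\vk\cdot\vS=\frac\kappa\vr-\frac{2\omega}r .
\end{equation}
We denote time by $s$ and consider fields depending on $(r,y,s)$, where
\[
y=\theta+kz-U(r)s .
\]
In these variables the physical radial derivative is $D=\partial_r-sU'\partial_y$, and $\cD$ is understood with $D$ in place of $\partial_r$. The Euler system linearized at $\vv$ reads
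\begin{equation}\label{lin}
\cA\vu+\nabla\pi=\vF,\quad\Div\vu=0,\qquad\mbox{where }\ \cA\vu=\partial_s\vu+u_r\vSi-2\omega u_\theta\er .
\end{equation}

A solenoidal field proportional to $e^{iny}$, $n\neq0$, has the form
\begin{equation}\label{stream}
\vu=-\frac{in\Psi}r\er+\vr D\Psi\,\vk+\frac{\vr\Theta}r\,\vc l .
\end{equation}
The $\vk$-component of \eqref{lin} gives $in\pi=r\vr\,\vk\cdot\vF+in\kappa\Psi-\partial_s(\vr D\Psi)$. We insert this in the radial equation and use \eqref{Up} and $D\partial_s=\partial_sD+inU'$. Then \eqref{lin} becomes
\begin{equation}\label{sys}
\begin{aligned}
\partial_s\Theta-in\Lambda\Psi/r&=\vc l\cdot\vF,\\
\partial_s\zeta-in\kappa'\Psi+2ink\omega\vr\,\Theta&=D(r\vr\,\vk\cdot\vF)-inF_r,\qquad
\zeta=D(\vr D\Psi)-n^2\Psi/r .
\end{aligned}
\end{equation}

Let $\vF=0$, and consider a mode $\Psi(r)e^{in(\theta+kz-cs)}$ with real $c$. Writing $G=U-c$, we obtain
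\begin{equation}\label{TG}
(\vr\Psi')'=\Big(\frac{n^2}r+\frac{\kappa'}G-\frac{2k\omega\vr\Lambda}{rG^2}\Big)\Psi,\qquad \Theta=\frac{\Lambda\Psi}{rG}.
\end{equation}
On an interval where $\vSi$ is a constant multiple of $r\vk$, we have $\kappa'=\Lambda=0$. There we take $\Theta=0$, and \eqref{TG} is regular even at a zero of $G$.

Since the coefficients in \eqref{TG} are real, every mode satisfies
\begin{equation}\label{EP}
-{\rm Re}\,(\overline{u_r}\,\vu_\parallel)=n\vr\,{\rm Im}(\overline\Psi\Psi')\,\frac{\vk}r,\qquad \vr\,{\rm Im}(\overline\Psi\Psi')={\rm const}.
\end{equation}
This is a version of the Eliassen--Palm identity \cite{EP}.

\section{Main results}\label{M}

The first result concerns the initial--boundary value problem.

\begin{mdframed}[style=Fr]
\begin{Theorem}[{\bf Exponential growth of the energy}]\label{T1}
Let $0<\nu<\frac12$ and $k>0$. There is $R_0=R_0(\nu,k)$ such that the following holds for all $R\ge R_0$, all $\vc a_1,\vc a_2\in\mathbb R^2$, and every integer $K\ge1$.

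There exist $\sigma>0$ and a smooth profile $\vv\not\equiv0$ such that, for every sufficiently large $\lambda_0$, problem \eqref{NS}, \eqref{BC} is satisfied by some $\vu,p,\vf\in C^\infty([0,\infty)\times\overline\Omega)$ with
\begin{equation}\label{est}
|\vu-\lambda\vv|\le\lambda^{3/4},\qquad |\nabla_x^j\vu|\le\lambda^{j+2},\qquad |\nabla_{t,x}^j\vf|\le\lambda^{-K},\qquad 0\le j\le K,
\end{equation}
where $\lambda=\lambda(t)=\lambda_0e^{\sigma t}$. In particular, $e^{-2\sigma t}\int_\Omega|\vu|^2\dd x$ has a positive limit as $t\to\infty$.
\end{Theorem}
\end{mdframed}

\begin{Remark}
Growth faster than exponential is impossible for bounded forces. Indeed, the energy identity for $\vw=\vu-\vu_\infty$ gives
\[
\frac12\frac{\rm d}{{\rm d}t}\|\vw\|_{L^2}^2\le\|\nabla\vu_\infty\|_{L^\infty}\|\vw\|_{L^2}^2+\|\vf\|_{L^2}\|\vw\|_{L^2}.
\]
Note also that $\vc a_1=\vc a_2=0$ is allowed, in which case the boundary data are those of a plain sink.
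\end{Remark}

The second result concerns periodic motions.

\begin{mdframed}[style=Fr]
\begin{Theorem}[{\bf Large periodic solutions}]\label{T2}
Let $\nu,k,R,\vc a_1,\vc a_2,K$ be as in Theorem \ref{T1}, and let $T>0$. There is a smooth profile $\vv\not\equiv0$ such that, for arbitrarily large constants $\lambda$, problem \eqref{NS}, \eqref{BC} is satisfied by smooth fields $\vu,p,\vf$ which are $T$-periodic in time and obey \eqref{est}.
\end{Theorem}
\end{mdframed}

Letting $K\to\infty$, we obtain $T$-periodic solutions whose energy tends to infinity while the forces tend to zero in $C^\infty$.

\section{The mean profile}\label{MP}

We first find a profile that grows at the rate $\sigma$ under the action of a suitable stress $\vPi$.

\begin{Proposition}\label{PP}
There is $R_0(\nu,k)$ such that, for $R\ge R_0$ and all sufficiently small $\sigma\ge0$, one can find:
\begin{itemize}
\item a smooth profile $\vv\not\equiv0$ vanishing at $r=1,R$, a profile $\vPi\in C_c^\infty(1,R)$, and numbers $Q>0$, $c_0$;
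\item a set $\cO$ consisting of two open intervals with disjoint closures in $(1,R)$;
\item disjoint closed intervals $C_1,\dots,C_4$ with centres $\rho_1<\dots<\rho_4$, of which the first two lie in the first component of $\cO$ and the last two in the second.
\end{itemize}
With $H$ the convex hull of $C_*=\bigcup_iC_i$, they have the following properties.
\begin{enumerate}
\item[{\rm(P1)}] $\sigma\vv=\cL\vv+\cD\vPi$.
\item[{\rm(P2)}] Let $q:[1,R]\to[0,Q]$ be any smooth function which equals $Q$ between $C_2$ and $C_3$ and vanishes to the left of $C_2$ and to the right of $C_3$. Then $\vN=\vPi-q\vk/r$ vanishes outside $\cO$. Moreover $\vN=\varpi^2\widetilde\vN$ in $\cO$, where $\widetilde\vN$ is smooth and belongs to $\mathcal C(\omega,\vS)$ on $\overline\cO$. Here $\varpi$ is smooth and positive in $\cO$, and equals $\exp(-1/{\rm dist}(r,\partial\cO))$ near $\partial\cO$.
\item[{\rm(P3)}] The only solutions of $U=c_0$ in $H$ are the $\rho_i$. On each $C_i$ we have $U'\ne0$, and $\vSi$ is a constant multiple of $r\vk$.
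\item[{\rm(P4)}] For $c=c_0$ and any $n\neq0$, no non-trivial solution of \eqref{TG} vanishes at both $\rho_1$ and $\rho_2$, or at both $\rho_3$ and $\rho_4$.
\end{enumerate}
\end{Proposition}

The proof occupies the rest of this section.

\subsection{Arcs}

For $X=(\Gamma,W)$ and $P\in\mathbb R^2$ let
\[
\vT(r,X,P)=\Big(\frac{P_1-\Gamma}{r^2},\ \frac{P_2-W}r\Big).
\]
Property (P1) holds if, for some constant $P^0$,
\begin{equation}\label{Pi}
\vPi=\vT(r,X,P^\sigma)-\nu\vS,\qquad P^\sigma(r)=P^0+\sigma\int_1^rX(x)\,x\dd x .
\end{equation}
Then $\vN=\vT(r,X,P)-\nu\vS$ with $P=P^\sigma-q\,(1,k)$.

An \emph{arc} is a profile on a subinterval, together with a value of $P$. It is called
\begin{itemize}
\item \emph{admissible} if $\vT-\nu\vS\in\mathcal C(\omega,\vS)$;
\item \emph{diffusive} if it solves the linear equation $(\nu+\nu_T)\vS=\vT$ for a given function $\nu_T(r)\ge0$;
\item \emph{laminar} if it is diffusive with $\nu_T=0$.
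\end{itemize}
A diffusive arc is admissible wherever $\nu_T>0$ and $\vS$ is unstable. We always switch $\nu_T$ on or off at a point $r_1$ where $\vS$ is unstable, taking it to be a multiple of $\exp(-2/|r-r_1|)$ on one side of $r_1$. For constant $P$ the laminar arcs are
\begin{equation}\label{lam}
\Gamma=\frac{P_1}{1-2\nu}+Cr^{2-1/\nu},\qquad W=P_2+C'r^{-1/\nu}.
\end{equation}

Two observations allow us to join arcs.

{\bf (A)} Admissibility is an open condition. Hence a compact admissible arc tolerates small changes of $P$. By means of a cut-off function, it can also be attached to any nearby arc or nearby end value.

{\bf (B)} A corner between two admissible arcs can be smoothed by a local modification which is small in $C^0$. To see this, write $\vS=t\vn$ with $|\vn|=1$, and put $t_\vn=-2\omega n_\theta$. Admissibility means that
\begin{equation}\label{ray}
0<t_\vn<t,\qquad \nu t<\vT\cdot\vn,\qquad (t-t_\vn)(\vT\cdot\vn^\perp)^2<t_\vn(\vT\cdot\vn-\nu t)^2 .
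\end{equation}
For fixed $\vn$ these $t$ form an interval. It is non-empty exactly when $t_\vn>0$ and $\vT\cdot\vn>\nu t_\vn$, that is, when $\vn$ lies in the intersection of two open half-planes. So the set of admissible shears at a given $(r,X,P)$ is open and connected. We let $\vS$ follow a path in this set over a very short interval of $r$, and remove the resulting small displacement of $(\omega,W)$ by (A).

\subsection{Leaving a laminar arc}

\begin{Lemma}\label{leave}
Suppose that a laminar arc reaches a radius $r_0$ at which $\omega\ne0$, $S_\theta=0$ and $S_z\neq0$. Then it can be continued to any $r_*>r_0$ so that $\nu_T$ is switched on just after $r_0$, the arc is admissible from then on, and $(\omega,W)$ stays arbitrarily close to its value at $r_0$.
\end{Lemma}

\begin{proof}
By reflection we may assume $\omega>0$ and $S_z>0$. At $r_0$ we have $\Gamma=P_1$ and $\Gamma'=2r\omega>0$. Just after $r_0$, therefore, $S_\theta$ is small and negative, $T_z>0$, and $\vS$ is unstable. We switch on $\nu_T$ there. Shortly afterwards we continue with the solution of
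\[
\vS=(1+\delta')\big(\sqrt{\omega^2-\delta^2}-\omega,\ \delta\big).
\]
As $\delta\to0$, the pair $(\omega,W)$ tends to a constant uniformly up to $r_*$. Hence $T_z$ is bounded below by a positive number, and $(\vT-\nu\vS)\cdot\vS=(1+\delta')\delta T_z+O(\delta^2)>0$. Moreover $t=(1+\delta')t_\vn$. So \eqref{ray} holds if first $\delta>0$ and then $\delta'>0$ are small. The corner is smoothed by (B).
\end{proof}

\subsection{Arcs at large radius}\label{far}

Let $P$ and $W$ range over bounded sets, and $\omega$ over a compact set not containing $0$. Then $\vT=-\omega\et+O(1/r)$. At $\vSi=0$, that is at $\vS=-2\omega\et$, we have
\[
\vT-\nu\vS=(\tfrac12-\nu)\vS+O(1/r).
\]
So for large $r$ both inequalities in \eqref{cone} hold when $\vSi$ lies in a fixed neighborhood of $0$. In this neighborhood admissibility reduces to \eqref{unst}, that is, to $|\vSi|^2-2\omega\Sigma_\theta>0$.

Choose a small $b_0>0$ and a smooth function $b$, odd about $\frac12$, equal to $b_0$ on $(-\infty,\frac14]$ and strictly decreasing on $[\frac14,\frac34]$. Let $\tilde b\ge0$ be small, smooth and supported in $[\frac14,\frac34]$, with $\tilde b(\frac12)>0$. A \emph{far arc} is a solution of
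\begin{equation}\label{bump}
\vSi=b(r-\rho)\frac{r\vk}{kr_*}-\tilde b(r-\rho)\,\omega\et
\end{equation}
on an interval of bounded length which starts at $r_*<\rho$, with $r_*$ large.

Along a far arc,
\[
\omega'=O(1/r_*),\qquad W'=b+O(1/r_*),\qquad U'=kb+O(1/r_*),
\]
and $|\vSi|^2-2\omega\Sigma_\theta\ge b^2+2\tilde b\omega^2-O(1/r_*)>0$. Thus the arc is admissible \emph{for all $P$ in the given bounded set}. The function $G=U-U(\rho)$ has exactly one further zero $\rho'=\rho+1+O(1/r_*)$. On $(\rho,\rho')$ it is comparable to the distance from the end points. Near $\rho$ and $\rho'$ we have $U'\ne0$, and $\vSi$ is a constant multiple of $r\vk$.

We now check (P4) for the pair $\rho,\rho'$. Let $\Psi$ be a real solution of \eqref{TG} vanishing at both points, so that $\Psi=GZ$ with $Z$ smooth. By \eqref{Up} and \eqref{bump},
\[
\kappa'=(\vr G')'+(2\omega\vr/r)',\qquad \Lambda=-kr\tilde b\omega .
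\]
Multiplying \eqref{TG} by $\Psi$ and integrating, we get
\[
\int_\rho^{\rho'}\Big[\vr G^2(Z')^2+\Big(\frac{n^2G^2}r+\Big(\frac{2\omega\vr}r\Big)'G+2k^2\vr\tilde b\omega^2\Big)Z^2\Big]\dd r=0 .
\]
Here $\vr\approx1/r_*$ and $(2\omega\vr/r)'=O(r_*^{-3})$. Therefore
\[
\int_\rho^{\rho'}G^2\big((Z')^2+Z^2\big)\dd r\le\frac C{r_*^2}\int_\rho^{\rho'}Z^2\dd r .
\]
By Hardy's inequality the left-hand side is at least $c\int Z^2$. Hence $Z=0$ if $r_*$ is large, independently of $n$.

\subsection{The case $\sigma=0$}

Take
\[
P^*=(-1,-2k),\qquad Q=2+\eta,\qquad P^0=P^*+Q\,(1,k)=(1+\eta,k\eta).
\]
We must use $P=P^*$ between $C_2$ and $C_3$, and $P=P^0$ to the left of $C_2$ and to the right of $C_3$. The intervals $C_i$ will lie on far arcs that are admissible for all $P$ near the segment $[P^*,P^0]$.

On the laminar arc with $P=P^0$ and $X(1)=0$, the function $\omega$ attains a positive maximum $(1+\eta)\omega_0$ at a radius $r_0$ independent of $\eta$. Moreover $W=k\eta(1-r^{-1/\nu})$. We first put $\eta=0$ and construct the outer part of the profile in five steps.

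\begin{enumerate}
\item Start at a large radius $r_*>r_0$ with $(\omega,W)=(\omega_0,0)$, and follow a far arc with $\rho=r_*+1$ up to $r_*+3$. Set $\rho_1=\rho$, $\rho_2=\rho'$ and $c_0=U(\rho_1)>0$. At the end of this arc, $(\omega,W)$ is close to $(\omega_0,0)$ and $U<c_0$.

\item Continue with a diffusive arc for $P=P^*$, with $\nu<\nu+\nu_T<\frac12$. Initially $\vS=-\omega\et/(\nu+\nu_T)+O(1/r_*)$ is unstable, and we switch $\nu_T$ off while it remains so. Along this arc $W'<0$, and $\omega'<0$ as long as $\Gamma>-1$. Thus $U$ decreases. By \eqref{lam}, $\Gamma$ reaches $-1$ at a finite radius. There $\omega<0$, $S_\theta=0$ and $S_z\ne0$.

\item Use Lemma \ref{leave} to reach a much larger radius, with $(\omega,W)$ almost unchanged and $U<c_0$. Start a second far arc there, with its own $b_0$, and take for $\rho$ the first radius at which $U=c_0$. Set $\rho_3=\rho$ and $\rho_4=\rho'$. At $\rho_4$ we have $W=(c_0-\omega)/k>0$. Follow the arc up to the radius $r_a>\rho_4$ at which $W=0$. Its length is bounded independently of its starting radius, as required.

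\item Now $P=P^0=(1,0)$. Continue with $W=0$ and $\Gamma=\Gamma(r_a)(r/r_a)^{-\delta}$, where $0<\delta<1/\nu-2$. The shear $\vS=-(2+\delta)\omega\et$ is unstable, and
\[
\vT-\nu\vS=r^{-2}\big(1+(1-\nu(2+\delta))|\Gamma|\big)\et
\]
is a positive multiple of $\vS$. So this arc is admissible.

\item The laminar arc with $X(R)=0$ has $W=0$ and $\Gamma=(1-(R/r)^{1/\nu-2})/(1-2\nu)$. Its shear is unstable for $r<R$. If $R$ is large, which defines $R_0$, this $\Gamma$ lies below that of step 4 at $r_a$, and above it at some $R'<R$. We switch on a small $\nu_T$ for $r<R'$ and solve backwards. The two arcs still cross in $(r_a,R')$, and we pass from one to the other at a crossing.
\end{enumerate}

We smooth all corners by (B), and then take $\eta>0$ small. The diffusive arc issuing from $X(R)=0$ changes slightly and is reattached by (A). The inner laminar arc now has $S_z\ne0$ at $r_0$. Lemma \ref{leave} carries it to the starting radius of step 1, with $(\omega,W)$ close to $(\omega_0,0)$. There it is attached by (A) and (B).

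None of these modifications affects a neighborhood of $[\rho_1,\rho_2]\cup[\rho_3,\rho_4]$, and $U<c_0$ on $(\rho_2,\rho_3)$. Let $\cO$ be the complement of the three laminar intervals, and let the $C_i$ be short. Near $\partial\cO$ we have $\vN=\nu_T\vS$. This proves (P1)--(P4) for $\sigma=0$.

\subsection{The case $\sigma>0$}

Each laminar interval has a neighborhood on which the profile is diffusive. For a continuous function $P(r)$, solve the diffusive equation on these three neighborhoods, with zero data at $r=1$, at a point of the middle one, and at $r=R$, respectively. Multiply the solutions by fixed cut-off functions equal to $1$ near the laminar intervals, and denote the sum by $\mathcal GP$. The linear map $\mathcal G$ is bounded from $C^0$ to $C^1$. For small $\sigma$, the equation
\[
X^\sigma=X+\mathcal G\Big[\sigma\int_1^rX^\sigma(x)\,x\dd x\Big]
\]
therefore has a smooth solution, and $X^\sigma\to X$ in $C^1$ as $\sigma\to0$.

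Near the laminar intervals, $X^\sigma$ is diffusive for the new function $P$, with the same $\nu_T$. Elsewhere it is admissible by (A). It is unchanged near $[\rho_1,\rho_2]\cup[\rho_3,\rho_4]$, and the inequality $U<c_0$ on $(\rho_2,\rho_3)$ persists. Defining $\vPi$ by \eqref{Pi} completes the proof of Proposition \ref{PP}.

\section{Pulses}\label{PU}

From now on $\vv$ is given by Proposition \ref{PP}, and $M=40K+100$.

\subsection{Approximate solutions}

For a large constant $\lambda$, we divide the velocity by $\lambda$ and use the fast time $s=\lambda(t-t_*)$. The viscosity becomes $\ep^2=\nu/\lambda$. We set
\[
\ep=\mu^8,\qquad s_*=\mu^{-4},\qquad \ell=\log(1/\mu),\qquad \tau=\ell^2 .
\]
All statements are made for sufficiently small $\mu$, with constants independent of $\mu$.

For a positive weight $m$, we write $g=O_*(m)$ if every derivative of $g$ with respect to $(r,y,s)$, and to the phase variable $\vt$ introduced below, is bounded by $C\ell^Cm$. The constant $C$ may depend on the derivative. The symbol $O$ keeps its usual pointwise meaning. For $|s|\le2s_*$, the operators $D$ and $\nabla$ map $O_*(m)$ to $O_*(\mu^{-4}m)$.

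\begin{Definition}
A field is \emph{negligible} if, for every $j$, its derivatives of order $j$ in the physical variables $(s,x)$ are bounded in $L^2(\Omega)$ by $C\ell^C\mu^{M-8j}$.

An \emph{approximate solution} is a smooth field $\vu$ with the following properties. It satisfies the rescaled boundary conditions and is solenoidal in a fixed neighborhood of $\partial\Omega$. Its physical derivatives of order $j$ are bounded by $C\ell^C\mu^{-8j}$. Finally, $\Div\vu$ and, for some $p$, the residual $\partial_s\vu+\Div(\vu\otimes\vu)+\nabla p-\ep^2\Delta\vu$ are negligible.

A \emph{chain} is a finite sequence of approximate solutions on adjacent time intervals of length at least $1$, with negligible jumps.
\end{Definition}

\begin{Lemma}\label{glue}
Consider a chain which begins and ends with exact solutions. It can be changed, by an amount $O(\mu^5)$ and away from its end times, into a smooth solution of \eqref{NS}, \eqref{BC} which satisfies the last two bounds in \eqref{est} in the original variables. Both bounds hold with an additional factor $o(1)$.
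\end{Lemma}

\begin{proof}
We make each piece solenoidal by subtracting a negligible field with compact support. This is done with the Bogovskii operator on a subcylinder, a right inverse of the divergence on $C_c^\infty$ functions of zero mean which is bounded from $H^j_0$ to $H^{j+1}_0$ for all $j$; see \cite[Section III.3]{Galdi}.

Let $\mathbb P$ be the Helmholtz projection, which is bounded on every $H^j(\Omega)$. On each piece, $\partial_s\vu-\mathbb P(\ep^2\Delta\vu-\vu\cdot\nabla\vu)$ is $\mu^{-8}$ times a negligible field. By induction on $l$, the jump of $\partial_s^l\vu$ at a junction $s_0$ is bounded in $H^j$ by $C\ell^C\mu^{M-8(j+l)}$.

We cancel the jumps for $l\le K+2$ by adding, on one side of $s_0$, their Taylor polynomial multiplied by a cut-off function of $(s-s_0)/\ep$. This correction is negligible, solenoidal, and zero on $\partial\Omega$. A mollification in time near $s_0$, at an arbitrarily small scale, makes the field smooth.

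Let $\vf$ be the projection by $\mathbb P$ of the residual. By Sobolev embedding, its derivatives of order at most $K$ in the original variables are bounded by $C\ell^C\lambda^{K+2}\mu^{M-24-8K}=o(\lambda^{-K})$. Likewise $|\nabla_x^j\vu|\le C\ell^C\lambda\mu^{-8j}=o(\lambda^{j+2})$.
\end{proof}

For $s_*/2\le|s|\le2s_*$, consider functions supported in $C_*$ and of zero mean in $y$. On them
\[
D=-sU'\partial_y\big(1-(sU')^{-1}\partial_y^{-1}\partial_r\big).
\]
A truncated Neumann series gives an operator $D^{-1}$ which inverts $D$ up to an arbitrarily high power of $\mu$. It is local in $r$ and maps $O_*(1)$ to $O_*(\mu^4)$. We put $\cD^{-1}=(r^{-2}D^{-1}r^2,\ r^{-1}D^{-1}r)$.

For a tangential field $\vI$ which is independent of $y$ outside $C_*$, define
\begin{equation}\label{hI}
\vh[\vI]=-\cD\vI+\frac1rD^{-1}\big(r\,\vk\cdot\partial_y\cD\vI\big)\,\er .
\end{equation}
If $\vI=O_*(m)$, then $\vh_\parallel=O_*(\mu^{-4}m)$ and $h_r=O_*(m)$, and $\Div\vh$ vanishes to arbitrarily high order in $\mu$.

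\begin{Proposition}[{\bf Pulses}]\label{PPu}
Let $\vN$ be as in {\rm(P2)}, and let $s_0=\pm s_*$. Let $\bar\vu(r,y,s)=\vv+O_*(\mu^5)$ be an approximate solution on $[s_0,s_0+\ell^3]$. Let $\vJ(r,y)=O_*(\mu^{11})$ be tangential and supported in a fixed compact subset of $\cO$. Suppose that $\bar\vu$ and $\vJ$ are independent of $y$ outside $C_*$.

Then there is a chain on $[s_0,s_0+\ell^3]$ which stays within $C\ell^C\mu^5$ of $\vv$ and ends with $\bar\vu$, and whose initial value is $\bar\vu+\vh[\frac12\mu^{10}\vN+\vJ]$ up to a negligible field.
\end{Proposition}

The proof is given in the next three subsections. We work on the part of $\cO$ where ${\rm dist}(r,\partial\cO)>\ell^{-2}$; there $\varpi=O_*(\varpi)$. All velocity corrections will carry a factor $\varpi$. At the end we cut them off in the region ${\rm dist}(r,\partial\cO)<2\ell^{-2}$. Since $\varpi\le e^{-\ell^2/2}$ there, the error is negligible.

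\subsection{The amplitude equation}

Put
\[
\vn=\vS/|\vS|,\qquad a_1=-2\omega n_\theta,\qquad a_2=|\vS|-a_1,\qquad \gamma=\sqrt{a_1a_2}.
\]
By \eqref{unst}, $a_1$ and $a_2$ are positive near $\overline\cO$. The cone \eqref{cone} consists of the positive multiples of $\vn+x\vn^\perp$ with $x^2<a_1/a_2$. We may therefore fix $\iota_0\in(0,\pi/2)$ such that, on $\overline\cO$, the vector $\widetilde\vN$ lies strictly between the directions
\begin{equation}\label{dir}
\vn\pm\sqrt{a_1/a_2}\,\sin\iota_0\ \vn^\perp .
\end{equation}
Cover $\overline\cO$ by intervals of length comparable to $\tau^{-2}$, called cells, so that cells of the same parity are disjoint. Take cut-off functions $\chi_j=O_*(1)$, supported in the cells, with $\sum_j\chi_j^2=1$ on $\overline\cO$.

Fix a cell, a sign $\pm$, and a time $s_c$. For integers $m_1,m_2$, the phase
\[
\phi_0=\ep(m_1\theta+m_2kz)+\xi^0r-(s-s_c)\,\vxi_\parallel\cdot\vv,\qquad \vxi_\parallel=\ep(m_1/r,\ m_2k),
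\]
is transported by $\vv$, and $e^{i\phi_0/\ep}$ is single-valued. Its gradient is
\[
\vxi_0=\big(\xi^0-(s-s_c)\,\vxi_\parallel\cdot\vS\big)\er+\vxi_\parallel .
\]
We choose $m_1,m_2,\xi^0$ so that, at the centre of the cell and up to errors $O(\ep)$,
\[
|\vxi_\parallel|^2=\gamma\cos^3\iota_0,\qquad \vxi_\parallel\cdot\vS=\mp\frac1\tau,\qquad \vxi_\parallel\cdot\vn^\perp>0,\qquad \xi^0=\pm|\vxi_\parallel|\tan\iota_0 .
\]
Then $\vxi_\parallel\cdot\vS=\mp\tau^{-1}+O(\tau^{-2})$ on the whole cell. We work on the interval $|s-s_c|\le c_1\tau$, with $c_1>0$ so small that the radial component of $\vxi_0$ stays away from zero.

For $\vxi$ near $\vxi_0$, define $\iota$ by $\tan\iota=\xi_r/|\vxi_\parallel|$. Let $\vc g_1(\vxi)$ be the tangential unit vector orthogonal to $\vxi_\parallel$ and close to $\vn$, and let $\vc g_2(\vxi)=\sin\iota\ \vxi_\parallel/|\vxi_\parallel|-\cos\iota\ \er$. These form an orthonormal basis of $\vxi^\perp$.

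For $\vxi=\vxi_0$ we have $\partial_s\vc g_1=0$, and $\partial_s\vc g_2$ is parallel to $\vxi_0$. Hence the projection of $\cA(\alpha_1\vc g_1+\alpha_2\vc g_2)$ on $\vxi_0^\perp$ has coordinates $\partial_s\alpha-\mathbb B\alpha$, where
\[
\mathbb B=\cos\iota\begin{pmatrix}0&\vSi\cdot\vc g_1\\-2\omega\,\et\cdot\vc g_1&\sin\iota\ \vS\cdot\vxi_\parallel/|\vxi_\parallel|\end{pmatrix}
=\cos\iota\begin{pmatrix}0&a_2\\a_1&0\end{pmatrix}+O(\tau^{-1}).
\]
With viscosity included, the $n$-th harmonic in $\phi_0/\ep$ obeys
\begin{equation}\label{amp}
\partial_s\alpha=(\mathbb B-n^2|\vxi_0|^2)\alpha .
\end{equation}

Introduce the envelope
\[
E(r,s)=\exp\int_{s_c}^s\big(\gamma\cos\iota-|\vxi_0|^2\big)\dd s' .
\]
The integrand is $O(\tau^{-2})$ at $s_c$, and its time derivative lies between $-C/\tau$ and $-c/\tau$. Thus
\begin{equation}\label{gauss}
c\,e^{-C(s-s_c)^2/\tau}\le E\le Ce^{-c(s-s_c)^2/\tau},\qquad E=O_*(E).
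\end{equation}
In particular, $E\le Ce^{-c\ell^2}$ at both ends of the time interval.

In the variables $x_\pm=\alpha_1/\sqrt{a_2}\pm\alpha_2/\sqrt{a_1}$, the matrix $\mathbb B$ is ${\rm diag}(\gamma\cos\iota,-\gamma\cos\iota)+O(\tau^{-1})$. The time interval has length $O(\tau)$. So for every $n\neq0$, the propagator of \eqref{amp} from $s'$ to $s\ge s'$ is bounded by $CE(s)/E(s')$. Differentiating the equation, we conclude that \emph{the Duhamel operator of \eqref{amp} maps $O_*(\varpi E)$ into itself}.

Let $\alpha^0$ solve \eqref{amp} with $n=1$ and initial values $x_+=E$, $x_-=0$. The Riccati equation for $x_-/x_+$ shows that this ratio remains $O(\tau^{-1})$. Hence $x_+$ is comparable to $E$, and $\alpha^0=O_*(E)$. For $\vw^0=\alpha_1^0\vc g_1(\vxi_0)+\alpha^0_2\vc g_2(\vxi_0)$, set
\[
\vN_\pm(r)=-\frac12\int w_r^0\,\vw^0_\parallel\dd s=\frac12\int\alpha^0_2\cos\iota\Big(\alpha^0_1\vc g_1+\alpha^0_2\sin\iota\,\frac{\vxi_\parallel}{|\vxi_\parallel|}\Big)\dd s .
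\]
By \eqref{gauss}, $|\vN_\pm|$ is comparable to $\sqrt\tau$. Its direction tends to \eqref{dir} as $\mu\to0$, uniformly over the cells.

\subsection{Nonlinear corrections}

\begin{Lemma}\label{one}
Let $0<a\le\mu^5$. Fix a sign and a parity of cells. Let $g(r,y)=O_*(\varpi)$ be real and supported in these cells, and let $\vI_{\rm in}=O_*(a^2\varpi^2)$. Suppose that both are independent of $y$ outside $C_*$.

Then on any interval $|s-s_c|\le c_1\tau$ contained in $[s_0,s_0+\ell^3]$ there is an approximate solution $\bar\vu+\vh[\vI]+\vw$, with $\vI=O_*(a^2\varpi^2)$ and $|\vw|\le C\ell^Ca$. The field $\vw$ is negligible at both end times. Moreover $\vI=\vI_{\rm in}$ initially, and at the final time
\begin{equation}\label{out}
\vI=\vI_{\rm in}-a^2g^2\vN_\pm+O_*(\mu a^2\varpi^2).
\end{equation}
\end{Lemma}

\begin{proof}
In each cell we look for a phase $\phi=\phi_0+\psi(r,y,s)$ with gradient $\vxi$, a velocity
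\[
\vw=\alpha_1\vc g_1(\vxi)+\alpha_2\vc g_2(\vxi)+\alpha_3\vxi,
\]
and a pressure $\pi$. The functions $\alpha_i$ and $\pi$ depend on $(r,y,s,\vt)$. They are trigonometric polynomials of zero mean in $\vt$, and are evaluated at $\vt=\phi/\ep$. Below, $\nabla$ acts at fixed $\vt$, and $\langle\cdot\rangle_\vt$ is the mean in $\vt$. The unknowns will have the sizes
\begin{equation}\label{sizes}
\begin{gathered}
\alpha=(\alpha_1,\alpha_2)=O_*(a\varpi E),\qquad \alpha_3=O_*(\mu a\varpi E),\qquad \pi=O_*(\mu^5a\varpi E),\\
\psi=O_*(\mu^5),\qquad \vI=O_*(a^2\varpi^2).
\end{gathered}
\end{equation}
Put $\vh=\vh[\vI]$ and $\tilde\vv=\bar\vu-\vv+\vh$. Then $\vh=O_*(\mu^6)$, $\tilde\vv=O_*(\mu^5)$, and $\vxi-\vxi_0=O_*(\mu)$.

{\it Phase and divergence.} We require that $\phi$ be transported by $\bar\vu+\vh$ and that $\vw$ be solenoidal:
\begin{equation}\label{e1}
\partial_s\psi=-\tilde\vv\cdot\vxi=-(\bar\vu-\vv)\cdot\vxi_0+O_*(\mu^6),\qquad
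\alpha_3=-\ep|\vxi|^{-2}\partial_\vt^{-1}\Div\vw .
\end{equation}

{\it Oscillating part.} By \eqref{e1} we have $\ep^{-1}\vxi\cdot\vw=-\partial_\vt^{-1}\Div\vw$. The part of the momentum equation with zero mean in $\vt$ is therefore $\vc R+\ep^{-1}\vxi\,\partial_\vt\pi=0$, where
\begin{align*}
\vc R={}&\cA\vw-|\vxi|^2\partial_\vt^2\vw\\
&+\tilde\vv\cdot\nabla\vw+\vw\cdot\nabla\tilde\vv+\nabla\pi-\ep(2\vxi\cdot\nabla+\Div\vxi)\partial_\vt\vw-\ep^2\Delta\vw\\
&+\vw\cdot\nabla\vw-(\partial_\vt^{-1}\Div\vw)\,\partial_\vt\vw-\Div\langle\vw\otimes\vw\rangle_\vt .
\end{align*}
Since $\nabla$ costs a factor $\mu^{-4}$, the last two lines are $O_*(\mu a\varpi E)$. Taking components along $\vxi$, $\vc g_1$ and $\vc g_2$, we obtain
\begin{equation}\label{e2}
\pi=-\ep|\vxi|^{-2}\partial_\vt^{-1}(\vxi\cdot\vc R),\qquad
\partial_s\alpha-(\mathbb B+|\vxi_0|^2\partial_\vt^2)\alpha=O_*(\mu a\varpi E).
\end{equation}
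The last remainder also contains the terms with $\alpha_3$ and with $\vxi-\vxi_0$. The initial value of $\alpha$ is $ag\alpha^0\cos\vt$.

{\it Averaged part.} Up to the residual of $\bar\vu$, the $\vt$-mean of the momentum equation is $\cA\vh+\nabla p+\Div\Phi=0$, where
\begin{align*}
\Phi&=\langle\vw\otimes\vw\rangle_\vt+(\bar\vu-\vv)\otimes\vh+\vh\otimes(\bar\vu-\vv)+\vh\otimes\vh-\ep^2(\nabla\vh+\nabla^t\vh)\\
&=\langle\vw\otimes\vw\rangle_\vt+O_*(\mu a^2\varpi^2).
\end{align*}
The radial component defines $p$. Its mean in $y$ is found by integration in $r$ and enters no other equation. The rest of $p$ is found with $D^{-1}$ and is $O_*(a^2)$. The tangential components read
\[
\cD(\partial_s\vI-\Phi_{r\parallel})=U'\partial_y\vI+h_r\vSi+\partial_y(p\,\vk+\Phi_{\parallel\parallel}\vk).
\]
The right-hand side is $O_*(a^2)$, is supported in $C_*$, and has zero mean in $y$. Applying $\cD^{-1}$, we are led to
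\begin{equation}\label{e3}
\partial_s\vI=\langle w_r\vw_\parallel\rangle_\vt+O_*(\mu a^2\varpi^2).
\end{equation}

{\it Iteration.} We integrate the evolution equations in \eqref{e1}--\eqref{e3} in time, with $\psi=0$ initially. We substitute the resulting formula for $\alpha$ in the quadratic term of \eqref{e3}, and divide each unknown by its size in \eqref{sizes}. The system takes the form
\[
\mathsf X=\mathsf X_0+\mu\,\mathcal N(\mathsf X),\qquad \mathsf X_0=O_*(1).
\]
The map $\mathcal N$ is composed of derivatives, products, averages, smooth functions of $\vxi$, the operators $\partial_\vt^{-1}$ and $\mu^{-4}D^{-1}$, time integrals, and the Duhamel operator of \eqref{amp}. It therefore preserves the class $O_*(1)$. If two arguments in this class differ by $O_*(\mu^j)$, so do their images.

Consequently the $j$-th Picard iterate solves the system up to $O_*(\mu^{j+1})$. The loss of derivatives is harmless, since all derivatives are controlled and we make finitely many steps. All operations are local in $r$. So $\vw$ stays supported in its cells, and all amplitudes stay independent of $y$ outside $C_*$.

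Errors in \eqref{e1}--\eqref{e3} enter the momentum equation with a factor at most $\mu^{-8}$. Hence a sufficiently high iterate is an approximate solution. Finally, $\alpha=ag\alpha^0\cos\vt+O_*(\mu a\varpi E)$, and \eqref{e3} gives \eqref{out}.
\end{proof}

\subsection{Proof of Proposition \ref{PPu}}

Suppose that the chain has reached the state $\bar\vu+\vh[\vI_i]$, where
\begin{equation}\label{ind}
\vI_i=a^2\varpi^2\big(\tfrac12\widetilde\vN+O_*(\mu^{1/2})\big),\qquad a^2=\mu^{10+i/2}.
\end{equation}
This holds initially with $i=0$. By the choice of $\iota_0$, in each cell we can write
\[
\vI_i-\tfrac12\mu^{1/2}a^2\vN=a^2\varpi^2(c_+\vN_++c_-\vN_-),
\]
where $c_\pm=O_*(1)$ are positive and comparable to $\tau^{-1/2}$.

We apply Lemma \ref{one} four times in succession, once for each sign and parity, with $g=\varpi\chi_j\sqrt{c_\pm}$ in the $j$-th cell. By \eqref{out}, the result is
\[
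\vI_{i+1}=\tfrac12\mu^{1/2}a^2\vN+O_*(\mu a^2\varpi^2),
\]
which is \eqref{ind} for $i+1$. After $2M$ rounds, which take a time $O(\ell^2)$, the field $\vh[\vI_i]$ is negligible. We then continue with $\bar\vu$. \qed

\section{The helical wave}\label{W}

It remains to produce the stress $q\vk/r$, which acts across the laminar interval between the two components of $\cO$.

\begin{Proposition}[{\bf Wave}]\label{PW}
There are a function $q$ as in {\rm(P2)}, independent of $\mu$, and a map $\vd\mapsto\vY[\vd]$, with the following properties. For profiles $\vd,\tilde\vd=O_*(\mu^5)$, the profile $\vY[\vd]$ is supported in $H$, and
\begin{equation}\label{Lip}
\vY[\vd]=O_*(\mu^{15}),\qquad \vY[\vd]-\vY[\tilde\vd]=O_*(\mu^{15+j})\quad\mbox{if }\ \vd-\tilde\vd=O_*(\mu^j).
\end{equation}
Let $\vb=\vv+O_*(\mu^5)$ be a rescaled columnar solution on $[-s_*,s_*]$, and put $\vd=\vb_\parallel(0)-\vv$. Then there is an approximate solution $\vb+\vu'$ on $[-s_*,s_*]$, with $\vu'=O_*(\mu^5)$. For $|s|\ge s_*/2$ it is independent of $y$ outside $C_*$. Up to negligible fields,
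\begin{equation}\label{ends}
\vu'(-s_*)=\vh[\vJ^-],\qquad \vu'(s_*)=\cD\Big(\mu^{10}q\frac{\vk}r+\vY[\vd]\Big)+\vh[\vJ^+],
\end{equation}
where $\vJ^\pm$ satisfy the hypotheses on $\vJ$ in Proposition \ref{PPu}.
\end{Proposition}

\subsection{The linear problem}

For small $\beta>0$, let $\cK_\beta=\{r\in H\mid|U-c_0|\le\beta\}$. By (P3), this is a union of four intervals interior to the $C_i$.

Let $\cS^p_\beta$ be the space of finite sums $\sum_ng_n(r,s)e^{iny}$, with smooth coefficients supported in the convex hull of $\cK_\beta$, such that:
\begin{itemize}
\item every derivative of $g_n$ is $O((1+|s|)^p)$ for $s\in\mathbb R$;
\item uniformly for $r\notin\cK_\beta$, every derivative of $g_n$ decreases rapidly as $s\to-\infty$, and also as $s\to+\infty$ if $n\ne0$;
\item for each $r$, the function $g_ne^{-in(U-c_0)s}$ has its Fourier transform in $s$ supported in $[-\beta,\beta]$.
\end{itemize}
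We call $p$ the \emph{order}. Products satisfy $\cS^p_\beta\cdot\cS^{p'}_\beta\subset\cS^{p+p'}_{2\beta}$. The operator $D$ and multiplication by $s$ raise the order by one.

{\it Time primitives.} For $p>-1$ there is a linear right inverse $\mathcal P:\cS^p_\beta\to\cS_{2\beta}^{p+1}$ of $\partial_s$. For $n=0$ we take
\[
\mathcal Pg=\int_0^sg\dd s'+(1-\chi(r))\int_{-\infty}^0g\dd s',
\]
where $\chi=1$ near $\cK_\beta$ and $\chi$ is supported in $\cK_{2\beta}$.

For $n\neq0$, fix a Schwartz function of $s$ with integral $1$ and Fourier transform supported in $(-\beta,\beta)$. We take the primitive of $g_n$ orthogonal to it. If $|n(U-c_0)|>2\beta$, the spectrum of $g_n$ avoids $[-\beta,\beta]$. The primitive is then given by a smooth Fourier multiplier, which preserves the spectrum and rapid decrease. Otherwise $r\in\cK_{2\beta}$, and the added frequency is allowed in $\cS_{2\beta}^{p+1}$.

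{\it Stream functions.} Let $\zeta=\zeta_ne^{iny}\in\cS^{p+2}_\beta$, $n\ne0$, be supported in the interior of $C_i$. On $C_i$, the solution of $D(\vr D\Psi)-n^2\Psi/r=\zeta$ that vanishes near the left end point is
\begin{equation}\label{Vol}
\Psi=e^{iny}\int_{-\infty}^r\mathcal R(r,x)\,\zeta_n(x,s)\,e^{ins(U(r)-U(x))}\dd x,
\end{equation}
with a smooth kernel satisfying $\mathcal R(r,r)=0$. Since $U'\neq0$, we may integrate by parts repeatedly. This gives terms $s^{-j}$, $j\ge2$, times derivatives of $\zeta_n$ at $r$, and a remainder which decays as fast as we wish. Thus $\Psi$ has order $p$ and decreases rapidly outside $\cK_\beta$. It also inherits the spectral condition.

{\it Free packets.} For $c$ near $c_0$, let $\rho_i(c)\in C_i$ solve $U=c$. By (P3), equation \eqref{TG} is regular on $H$. Let $\Psi_i(r,c)$ be its real solution with $\Psi_i=0$ and $\vr\Psi_i'=1$ at $\rho_i(c)$. By (P4), both $(\Psi_1,\Psi_2)$ and $(\Psi_3,\Psi_4)$ are fundamental systems if $|c-c_0|$ is small, depending on $n$.

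For smooth $g$ supported in $|c-c_0|\le\beta/|n|$, consider
\begin{equation}\label{pack}
\Psi=\int g(c)\,\mathbf 1_{\{r>\rho_i(c)\}}\,\Psi_i(r,c)\,e^{in(\theta+kz-cs)}\dd c,
\end{equation}
with $\Theta$ defined mode by mode from \eqref{TG}. On $C_i$ we have $\Theta=0$ and $\zeta=g(U)|U'|e^{iny}$. Hence \eqref{pack} is a smooth solution of \eqref{sys} with $\vF=0$. By \eqref{Vol}, it has order $-2$ and decreases rapidly outside $\cK_\beta$.

\begin{Lemma}\label{inv}
Let $n\ne0$ and $p>-1$, and let $\beta$ be small, depending on $n$. If $\vF\in\cS_\beta^p$ is proportional to $e^{iny}$, then \eqref{lin} has a solution with $\vu_\parallel,\pi\in\cS^{p+1}_{4\beta}$ and $u_r\in\cS^p_{4\beta}$. It depends linearly and continuously on $\vF$.
\end{Lemma}

\begin{proof}
By a partition of unity in $r$, we split $\vF$ into four parts supported in the interiors of the $C_i$, and one part which vanishes near $\cK_{4\beta}$.

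The last part decreases rapidly. We take its Fourier transform in time and solve the inhomogeneous version of \eqref{TG}, with zero Cauchy data on the left. Division by $G$ is harmless, since the source, $\kappa'$ and $\Lambda$ all vanish near the zeros of $G$.

For a part supported in $C_i$, where $\kappa'=\Lambda=0$, we solve \eqref{sys} by
\[
\Theta=\mathcal P(\vc l\cdot\vF),\qquad
\zeta=\mathcal P\big(D(r\vr\,\vk\cdot\vF)-inF_r-2ink\omega\vr\,\Theta\big)\in\cS^{p+2}_{4\beta},
\]
and by \eqref{Vol}. Near the right end point of $C_i$, this solution is a smooth superposition of modes \eqref{TG}. We continue each mode to the right.

The sum of these solutions vanishes to the left of $\cK_{4\beta}$. To the right of $\cK_{4\beta}$, its stream function is
\[
\int(g_3\Psi_3+g_4\Psi_4)\,e^{in(\theta+kz-cs)}\dd c,
\]
with smooth $g_3(c)$, $g_4(c)$ supported in $|c-c_0|\le4\beta/|n|$. Subtracting the two corresponding packets \eqref{pack} gives the required support. The orders follow from \eqref{stream}.
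\end{proof}

\subsection{The leading wave}

Take $n=1$ and a real bump function $g$ supported very close to $c_0$. We add four packets \eqref{pack}, with $g_1=g$, $g_2=\pm ig$, and with $g_3,g_4$ determined by $\sum_ig_i\Psi_i=0$. Let $\vu_1$ be the real part of the resulting velocity. It is compactly supported in $H$. Its tangential part has order $-1$ and its radial part has order $-2$.

For each $c$, the total stream function is a complex multiple of a real function on $(\rho_1(c),\rho_2(c))$ and on $(\rho_3(c),\rho_4(c))$. So the flux \eqref{EP} vanishes there. On $(\rho_2(c),\rho_3(c))$, the constant in \eqref{EP} equals $\pm g^2\mathcal W$, where $\mathcal W(c)=\vr(\Psi_1\Psi_2'-\Psi_2\Psi_1')\ne0$.

Denote the mean in $y$ by $\langle\cdot\rangle$. With the appropriate sign, Plancherel's theorem gives
\begin{equation}\label{flux}
-\int_{\mathbb R}\langle u_{1,r}\vu_{1,\parallel}\rangle\dd s=q(r)\frac{\vk}r,\qquad
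q(r)=C\int g^2|\mathcal W|\,\mathbf 1_{\{\rho_2(c)<r<\rho_3(c)\}}\dd c,
\end{equation}
with an absolute constant $C>0$. We normalize $g$ so that $q=Q$ between $C_2$ and $C_3$. Then $q$ is as in (P2).

\subsection{Expansion}

The perturbation $\vu'$ has to be solenoidal and to solve
\begin{equation}\label{pert}
\cA\vu'+\nabla\pi=-\Div\big((\vb-\vv)\otimes\vu'+\vu'\otimes(\vb-\vv)+\vu'\otimes\vu'\big)+\ep^2\Delta\vu' .
\end{equation}
We replace $\vb-\vv$ by its Taylor expansion
\[
-\frac{\ep^2}{\nu r}\er+\vd+\sum_{l\ge1}\frac1{l!}\Big(\frac{\ep^2s}\nu\Big)^l\cL^l(\vv+\vd),
\]
which is accurate to any order because $\ep^2s_*=\mu^{12}$. We write the mean as $\langle\vu'\rangle=\cD\vJ$. The mean radial equation defines the mean pressure, and the mean tangential equations hold if
\begin{equation}\label{mean}
\partial_s\vJ=-\langle u'_r\vu'_\parallel\rangle+\ep^2\Big(\vS[\cD\vJ]+\frac{\cD\vJ}{\nu r}\Big).
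\end{equation}

Let $A$ be an amplitude comparable to $\mu^5$, to be fixed below. We expand $\vu'=A\vu_1+\cdots$ in powers of $A$, $\vd$ and $\ep^2$, to which we assign the degrees $1$, $1$ and $3$. Every term contains $A$, and every term of $\vJ$ contains $A^2$. The non-zero harmonics are found from Lemma \ref{inv}. The leading term of $\vJ$ is $-A^2\int_{-\infty}^s\langle u_{1,r}\vu_{1,\parallel}\rangle\dd s'$, and the others are found from \eqref{mean} with $\mathcal P$.

We claim that the terms of degree $j$ have the following orders:
\begin{equation}\label{ord}
\vu'_\parallel:\ j-\tfrac32,\qquad u_r':\ j-\tfrac52,\qquad \vJ:\ \max\{0,\,j-\tfrac52\}.
\end{equation}
This holds for $j=1$, and for $\vJ$ when $j=2$. In the divergence in \eqref{pert}, the operator $D$ acts only on products that contain a radial component. Assume \eqref{ord} in degrees below $j$. Then in degree $j$:
\begin{itemize}
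\item the term $\vu'\otimes\vu'$ contributes order $j-3$;
\item the terms with $\vd$ and the viscous term contribute order $j-\frac52$;
\item the other terms of $\vb-\vv$ contribute lower orders.
\end{itemize}
Since $j-\frac52>-1$ for $j\ge2$, Lemma \ref{inv} gives \eqref{ord} for the non-zero harmonics. For $j\ge3$, the right-hand side of \eqref{mean} has order at most $j-\frac72>-1$, which gives \eqref{ord} for the mean. This proves the claim.

A term of degree $j$ and order $p$ is $O_*(\mu^{5j}(1+|s|)^p)$. Since $s_*=\mu^{-4}$, each additional degree gains a factor $\mu$ on $[-s_*,s_*]$. Truncation at a high degree, depending only on $M$, therefore yields an approximate solution with $\vu'=O_*(\mu^5)$.

Only finitely many harmonics occur, and $\beta$ is multiplied by a bounded factor. We choose the support of $g$ so narrow that all the steps above apply. The non-zero harmonics decrease rapidly outside the final set $\cK_\beta$. For $|s|\ge s_*/2$ we can thus cut them off outside $C_*$, with a negligible error.

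\subsection{Proof of Proposition \ref{PW}}

It remains to choose $A$ and to verify \eqref{Lip} and \eqref{ends}. Split $\vJ=\vJ'+\vJ''$, where $\vJ'$ consists of the terms that are exactly quadratic in $A$ and free of $\ep$. Let $\chi$ be a cut-off function, compactly supported in $\cO$, equal to $1$ on the convex hulls of $C_1\cup C_2$ and $C_3\cup C_4$. Within $H$, the function $1-\chi$ is supported in the gap between $C_2$ and $C_3$. In this gap all primitives in \eqref{mean} are taken from $s=-\infty$.

The terms of $\vu'$ that are linear in $A$ and free of $\ep$ solve the Euler system linearized at $\vv+\vd$, up to an arbitrarily high power of $\mu$. In the gap they and their residual decrease rapidly, and have no critical layer. Applying \eqref{EP} to the profile $\vv+\vd$, we find that in the gap
\[
\vJ'(r,s_*)=A^2Q[\vd]\,\frac{\vk}r
\]
up to such a power. Here the number $Q[\vd]$ is defined by evaluating $A^{-2}r^2J'_\theta(r,+\infty)$ at one fixed point of the gap. It is a polynomial in $\vd$, continuous in some $C^j$ norm, and $Q[0]=Q$ by \eqref{flux}. We set
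\[
A=\mu^5\big(Q/Q[\vd]\big)^{1/2},\qquad \vY[\vd]=(1-\chi)\,\vJ''(\cdot,s_*).
\]

Every term of $\vJ''$ contains $A^3$ or $A^2\ep^2$. In the gap the quadratic term of \eqref{mean} decreases rapidly, and each use of its linear term costs at most a factor $\ep^2s_*=\mu^{12}$. So every term of $\vY$ is a multilinear expression in $\vd$ with coefficient $O(\mu^{15})$. Also, a change of $\vd$ by $O_*(\mu^j)$ changes $A$ by $O_*(\mu^{5+j})$. This proves \eqref{Lip}.

By \eqref{flux} and \eqref{ord},
\[
\vJ(-s_*)=O_*(\mu^{13}),\qquad \vJ(s_*)-\mu^{10}q\vk/r=O_*(\mu^{13}).
\]
After multiplication by $1-\chi$, these two profiles equal $0$ and $\vY[\vd]$, respectively, up to negligible terms. Their products with $\chi$ are included in $-\vJ^\mp$.

Finally, at $s=\pm s_*$ the non-zero harmonics of $\vu'_\parallel$ are $O_*(\mu^7)$ by \eqref{ord}, and are supported in $C_*$. Applying $\cD^{-1}$ to them gives fields of size $O_*(\mu^{11})$, which we also include in $-\vJ^\pm$. The radial components agree with \eqref{hI} by incompressibility. This proves \eqref{ends}. \qed

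\section{Long-time behavior, applications}\label{L}

\subsection{Proof of Theorem \ref{T1}}

Fix $\sigma>0$ as in Proposition \ref{PP}, so small that $\sigma M<\gamma_0$. Take $q$ from Proposition \ref{PW}, and $\vN=\vPi-q\vk/r$. Put
\[
\lambda(t)=\lambda_0e^{\sigma t},\qquad \mu(t)=(\nu/\lambda(t))^{1/16},\qquad t_0=0,\qquad t_{m+1}=t_m+\mu_m^{10},
\]
where $\mu_m=\mu(t_m)$ and $\lambda_m=\lambda(t_m)$. Then $t_m\to\infty$.

In the cycle $[t_m,t_{m+1}]$ we use the fast variables with $\lambda=\lambda_m$, centred at its midpoint $t_m^*$. The cycle has length $\nu\mu_m^{-6}\gg s_*$ in fast time. Let $t_m^\pm$ be the times corresponding to $s=\pm s_*$.

{\it The columnar part.} Given profiles $\vY_m=O_*(\mu_m^{15})$ supported in $H$, let $\vB$ solve $\partial_t\vB=\cL\vB$, with boundary values $\vc a_1,\vc a_2$ and initial value $\vB_\infty+\lambda_0\vv$, and with the jumps
\begin{equation}\label{jumps}
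\lambda_m\cD\big(\tfrac12\mu_m^{10}\vN\big)\ \mbox{ at }t_m^-,\qquad
\lambda_m\cD\big(\mu_m^{10}(\vPi-\tfrac12\vN)+\vY_m\big)\ \mbox{ at }t_m^+ .
\end{equation}
The jumps have compact support, and $\cL\vv=\sigma\vv$ near the walls. So $\vB$ is smooth up to the boundary between the jumps. By (P1),
\begin{equation}\label{Duh}
\lambda(t)\vv=\lambda_0e^{t\cL}\vv+\int_0^t\lambda(t')\,e^{(t-t')\cL}\cD\vPi\dd t' .
\end{equation}

Apart from the terms $\vY_m$, the jumps \eqref{jumps} generate a Riemann sum for this integral. By \eqref{semi}, a completed cycle contributes $e^{-\gamma_0(t-t_m)}\lambda_mO_*(\mu_m^{20}+\mu_m^{15})$ to $\vB-\vB_\infty-\lambda\vv$. The current cycle contributes $\lambda O_*(\mu^{10})$. By the choice of $\sigma$,
\begin{equation}\label{sum}
\sum_{t_m\le t}e^{-\gamma_0(t-t_m)}\lambda_m\mu_m^{10+j}\le C\lambda(t)\mu(t)^j\qquad\mbox{for }0\le j\le M .
\end{equation}
Consequently
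\begin{equation}\label{Bv}
\vB=\lambda\big(\vv+O_*(\mu^5)\big),\qquad \vd_m:=\vB(t_m^*)/\lambda_m-\vv=O_*(\mu_m^5),
\end{equation}
uniformly in $m$ and $\lambda_0$.

We start from $\vY_m=0$ and iterate the map $(\vY_m)\mapsto(\vY[\vd_m])$. If two sequences differ by $O_*(\mu_m^{10+j})$ with $j\le M$, then the corresponding $\vd_m$ differ by $O_*(\mu_m^j)$, by \eqref{sum}. Their images then differ by $O_*(\mu_m^{15+j})$, by \eqref{Lip}. After finitely many steps we obtain a sequence with
\begin{equation}\label{fix}
\vY_m-\vY[\vd_m]=O_*(\mu_m^M).
\end{equation}

{\it Replacing the jumps by oscillations.} Fix a cycle. Let $\vb^-$, $\vb$ and $\vb^+$ be the rescaled columnar solutions before, between and after the two jumps. Let $\vu'$ and $\vJ^\pm$ be given by Proposition \ref{PW} for $\vb$. We use, in this order:
\begin{enumerate}
\item the solution $\vb^-$, up to $s=-s_*$;
\item the chain of Proposition \ref{PPu} with $s_0=-s_*$, $\bar\vu=\vb+\vu'$ and $\vJ=-\vJ^-$;
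\item the approximate solution $\vb+\vu'$, up to $s=s_*$;
\item the chain of Proposition \ref{PPu} with $s_0=s_*$, $\bar\vu=\vb^+$ and $\vJ=\vJ^+$;
\item the solution $\vb^+$, up to the end of the cycle.
\end{enumerate}
We check the junctions at $\mp s_*$, modulo negligible fields, using \eqref{ends}, \eqref{jumps} and \eqref{fix}. The second piece starts from $\vb-\cD(\frac12\mu^{10}\vN)=\vb^-$. The fourth starts from
\[
\vb+\cD\big(\mu^{10}(\vPi-\vN)+\vY_m\big)+\vh[\vJ^+]=\vb+\vu' .
\]
So the five pieces form a chain, and Lemma \ref{glue} turns it into a smooth solution.

Near each $t_m$ this solution is the exact columnar flow $-\er/r+\vB$, so consecutive cycles fit together smoothly. All constants are uniform in $m$ and $\lambda_0$, and $\lambda(t)/\lambda_m=1+O(\mu_m^{10})$ within a cycle. Finally,
\[
|\vu-\lambda\vv|\le C\ell^C\lambda\mu^5\le C\ell^C\lambda^{11/16}.
\]
Hence \eqref{est} holds for large $\lambda_0$. \qed

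\subsection{Proof of Theorem \ref{T2}}

Take $\sigma=0$ in Proposition \ref{PP}, and choose a large constant $\lambda$ such that $T/\mu^{10}$ is an integer. Let $t_m=m\mu^{10}$ for $m\in\mathbb Z$, and let $\vY_m$ be independent of $m$. Define $\vB-\vB_\infty$ as the sum of all past jumps \eqref{jumps}, propagated by $e^{t\cL}$.

By \eqref{semi} the sum converges, and it has period $\mu^{10}$. Identity \eqref{Duh} is replaced by $\vv=\int_0^\infty e^{t\cL}\cD\vPi\dd t$. Relations \eqref{sum}--\eqref{fix} follow as before. Performing the same construction in every cycle, we obtain a solution of period $\mu^{10}$, hence of period $T$. \qed

\subsection{The unforced problem}

Bounds on time averages for $\vf=0$ are usually proved with an auxiliary functional $\mathcal V$, see \cite{TGD,FAW}. One shows that
\begin{equation}\label{aux}
\nu\int_\Omega|\nabla\vu|^2\dd x+\mathcal V'(\vu)\big[\mathbb P(\nu\Delta\vu-\vu\cdot\nabla\vu)\big]\le\mathcal E
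\end{equation}
for all smooth solenoidal fields satisfying \eqref{BC}, and averages this inequality along trajectories. The background method considered in \cite{GDS,Kum} corresponds to a multiple of $\|\vu-\vc U\|_{L^2}^2$, with a fixed field $\vc U$. The next result excludes in particular all continuous polynomial functionals, of any degree and involving any number of derivatives.

\begin{mdframed}[style=Fr]
\begin{Theorem}[{\bf Non-existence of auxiliary functionals}]\label{T3}
Let $\nu,k,R,\vc a_1,\vc a_2$ be as in Theorem \ref{T1}, and let $j,m$ be non-negative integers. Let $\mathcal V$ be a continuously differentiable functional on $C^j(\overline\Omega;\mathbb R^3)$ with
\[
\|\mathcal V'(\vu)\|\le C(1+\|\vu\|_{C^j})^m .
\]
Then \eqref{aux} does not hold for any finite constant $\mathcal E$.
\end{Theorem}
\end{mdframed}

\begin{proof}
Take the solutions of Theorem \ref{T2} with $T=1$ and $K=(m+1)(j+2)$. They satisfy $\mathbb P(\nu\Delta\vu-\vu\cdot\nabla\vu)=\partial_t\vu-\mathbb P\vf$, and $\|\mathbb P\vf\|_{C^j}\le C\|\vf\|_{H^{j+2}}\le C\lambda^{-K}$. If \eqref{aux} held, integration over a period would give
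\[
\nu\int_0^1\!\!\int_\Omega|\nabla\vu|^2\dd x\dd t\le\mathcal E+C\lambda^{m(j+2)-K}.
\]
By \eqref{est} and Poincar\'e's inequality for $\vu-\vu_\infty$, the left-hand side is at least $c\lambda^2$. This is a contradiction for large $\lambda$.
\end{proof}

\end{document}
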